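\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}

\title{A short proof of the oracle inequality for exponential weighting of projection estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown vector observed in white Gaussian noise of variance $\sigma^2$ is estimated by averaging projection estimates with exponential weights. Golubev proved that the mean square risk of this method exceeds the oracle risk by at most a term logarithmic in the oracle risk. We give a short proof of his theorem based on Stein's formula, Jensen's inequality and a bound on the chi-square density. The proof gives more than the theorem asserts: the excess risk is at most $60\sigma^2$.
\end{abstract}

\section{Introduction and main results}

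Suppose that we observe
\[
Y_i=\mu_i+\sigma\xi_i,\qquad i=1,2,\ldots,
\]
where the $\xi_i$ are independent $\mathcal N(0,1)$ variables, the noise level $\sigma>0$ is known, and $\mu\in l_2$ is to be recovered. An estimate $\hat\mu=\hat\mu(Y)$ has risk $R(\hat\mu,\mu)=\E\|\hat\mu-\mu\|^2$, where $\|\cdot\|$ is the $l_2$ norm.

Let $\M$ be a finite nonempty set of positive integers. Each $m\in\M$ defines a projection estimate $\hat\mu^m_i=\mathbf 1\{i\le m\}Y_i$. The smallest of their risks,
\[
r^{\M}(\mu)=\min_{m\in\M}R(\hat\mu^m,\mu)
=\min_{m\in\M}\biggl\{\sum_{i>m}\mu_i^2+\sigma^2m\biggr\}\ge\sigma^2,
\]
is the oracle risk. One tries to approach it by a convex combination $\bar\mu^w=\sum_{m\in\M}w_m\hat\mu^m$ with data-dependent weights. The weights are built from the statistics
\begin{equation}\label{eq.1}
\bar r_m=\sum_{i=1}^m(2\sigma^2-Y_i^2),\qquad\text{which satisfy}\qquad
\E\,\bar r_m=R(\hat\mu^m,\mu)-\|\mu\|^2 .
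\end{equation}

The classical choice, due to Akaike \cite{A}, puts all the weight on one index. Its risk is controlled by a result of Kneip \cite{K}, which we quote in the form given in \cite{G}.

\begin{theorem}\label{th.1}
If $\hat m$ minimizes $\bar r_m$ over $\M$, then, with a universal constant $K$,
\[
R(\hat\mu^{\hat m},\mu)\le r^{\M}(\mu)+K\sigma\sqrt{r^{\M}(\mu)}.
\]
\end{theorem}

Exponential weighting uses instead
\[
w^*_m=\exp\biggl(-\frac{\bar r_m}{4\sigma^2}\biggr)\bigg/\sum_{s\in\M}\exp\biggl(-\frac{\bar r_s}{4\sigma^2}\biggr).
\]
For these weights Leung and Barron \cite{LB} obtained a remainder that depends on the number of estimates.

\begin{theorem}\label{th.2}
For all $\mu\in l_2$,
\[
R(\bar\mu^{w^*},\mu)\le r^{\M}(\mu)+4\sigma^2\log(\#\M).
\]
\end{theorem}

Golubev \cite[Theorem 3]{G} removed this dependence. His theorem is the subject of this paper.

\begin{theorem}\label{th.3}
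There is a bounded function $\Psi$ on $[0,1]$ with $\lim_{x\to0}\Psi(x)=0$ such that, for all $\M$, $\sigma$ and $\mu\in l_2$,
\[
R(\bar\mu^{w^*},\mu)\le r^{\M}(\mu)+4\sigma^2\log\biggl\{\frac{r^{\M}(\mu)}{\sigma^2}\biggl[1+\Psi\biggl(\frac{\sigma^2}{r^{\M}(\mu)}\biggr)\biggr]\biggr\}.
\]
\end{theorem}

The proof in \cite{G} introduces a random index beyond which the weights decay geometrically. It bounds the entropy of such weights, estimates the means of this index and of the loss at $\hat m$ by three martingale maximal inequalities, and then optimizes over an auxiliary parameter. Chernousova, Golubev and Krymova \cite{CGK} carried the same scheme over to ordered smoothers, again with a logarithmic remainder. Later Bellec and Yang \cite{BY} showed by generic chaining that a different procedure, $Q$-aggregation, has remainder $C\sigma^2$ for ordered smoothers. Their theorem does not cover the weights $w^*$.

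It turns out to be easier to prove Theorem \ref{th.3} in the following stronger form, which I have not found in the literature.

\begin{theorem}\label{th.4}
For all $\M$, $\sigma$ and $\mu\in l_2$,
\[
R(\bar\mu^{w^*},\mu)\le r^{\M}(\mu)+60\sigma^2 .
\]
In particular, Theorem \ref{th.3} holds with $\Psi(x)={\rm e}^{15}x$.
\end{theorem}

The proof compares all the $\bar r_m$ with one fixed $\bar r_k$, rather than with their minimum, and keeps the normalizing sum of the weights. A group of indices far from $k$ then matters only if its total weight is comparable with the weight of $k$. If it is much lighter, it hardly enters the average. If it is much heavier, it contains a better estimate than $\hat\mu^k$. Comparable weights are unlikely, whatever $\mu$ is, because at distance $n$ from $k$ the logarithm of their ratio has a density of order at most $n^{-1/2}$. No entropy bound, maximal inequality or tail estimate is needed.

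The order $\sigma^2$ of the remainder cannot be reduced: for $\mu=0$ and $\M=\{1,2\}$ the excess risk is $\sigma^2\E(w_2^*\xi_2)^2$, a fixed positive multiple of $\sigma^2$. The constant $60$ is not optimized. For moderate values of $r^{\M}(\mu)/\sigma^2$, Theorem \ref{th.2} or the particular $\Psi$ written down in the proof in \cite{G} can give a smaller number.

\section{Proofs}

Dividing $Y$ and $\mu$ by $\sigma$ leaves the weights unchanged and divides all risks by $\sigma^2$. We therefore take $\sigma=1$.

We use two known facts and prove both. The first is the risk identity of Leung and Barron \cite{LB}, from which \cite{G} also starts. For projection estimates it can be checked one coordinate at a time.

\begin{lemma}\label{lemma.1}
$\displaystyle R(\bar\mu^{w^*},\mu)=\|\mu\|^2+\E\sum_{m\in\M}w_m^*\bar r_m$.
\end{lemma}
\textit{Proof.} We have $\bar\mu^{w^*}_i=p_iY_i$ with $p_i=\sum_{m\in\M,\,m\ge i}w_m^*$. As a function of $Y_i$, this sum has the form $a{\rm e}^{Y_i^2/4}/(a{\rm e}^{Y_i^2/4}+b)$, so $\partial p_i/\partial Y_i=Y_ip_i(1-p_i)/2$. Gaussian integration by parts (Stein's formula \cite{St}) gives
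\[
\E(Y_i-\mu_i)p_iY_i=\E\frac{\partial(p_iY_i)}{\partial Y_i}
=\E\bigl[p_i+Y_i^2p_i(1-p_i)/2\bigr];
\]
it applies because $0\le p_i\le1$. Hence
\[
\E(p_iY_i-\mu_i)^2
=\mu_i^2+\E\bigl[p_i^2Y_i^2-2p_iY_i^2+2(Y_i-\mu_i)p_iY_i\bigr]
=\mu_i^2+\E\,p_i(2-Y_i^2).
\]
Sum over $i$ and note that $\sum_ip_i(2-Y_i^2)=\sum_mw_m^*\bar r_m$, both sums being finite. \quad$\blacksquare$

\bigskip

The second fact is a standard bound on the noncentral chi-square density. See \cite{BNU} for weighted versions, also obtained from characteristic functions.

\begin{lemma}\label{lemma.2}
If $I$ is a set of $n\ge4$ indices, then $S=\frac14\sum_{j\in I}Y_j^2$ has a density bounded by $2/\sqrt n$.
\end{lemma}
\textit{Proof.} For real $u$,
\[
\bigl|\E\,{\rm e}^{{\rm i}uY_j^2}\bigr|
=(1+4u^2)^{-1/4}\exp\biggl(-\frac{2u^2\mu_j^2}{1+4u^2}\biggr)\le(1+4u^2)^{-1/4}.
\]
By independence and Bernoulli's inequality,
$|\E\,{\rm e}^{{\rm i}tS}|\le(1+t^2/4)^{-n/4}\le(1+nt^2/16)^{-1}$.
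By Fourier inversion, $S$ has a density not exceeding
\[
\frac1{2\pi}\int_{-\infty}^\infty\frac{dt}{1+nt^2/16}=\frac2{\sqrt n}.\quad\blacksquare
\]

\bigskip

\noindent\textit{Proof of Theorems \ref{th.3} and \ref{th.4}.} Fix $k\in\M$ with $R(\hat\mu^k,\mu)=r^{\M}(\mu)$. For $m\in\M$ and $B\subset\M$ put
\[
z_m=\exp\biggl(\frac{\bar r_k-\bar r_m}{4}\biggr),\qquad Z_B=\sum_{m\in B}z_m,\qquad Z=Z_{\M}.
\]
Then $w_m^*=z_m/Z$ and $z_k=1$. Lemma \ref{lemma.1}, formula (\ref{eq.1}) and Jensen's inequality for the average $\E\sum_mw_m^*(\cdot)$ give
\begin{equation}\label{eq.2}
R(\bar\mu^{w^*},\mu)-r^{\M}(\mu)
=12\,\E\sum_{m\in\M}w_m^*\log z_m^{-1/3}
\le12\log\E\sum_{m\in\M}\frac{z_m^{2/3}}{Z}.
\end{equation}

We split the last sum into blocks. On any block $B$, by H\"older's inequality,
\begin{equation}\label{eq.3}
\sum_{m\in B}\frac{z_m^{2/3}}{Z}\le(\#B)^{1/3}\,\frac{Z_B^{2/3}}{Z}.
\end{equation}
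The block $\{m\in\M:|m-k|\le3\}$ contributes at most $7^{1/3}<2$, since $Z_B\le Z$ and $Z\ge1$. The other indices fall into the blocks
\[
B=\{m\in\M:\ n\le\pm(m-k)<2n\},\qquad n=4,8,16,\ldots
\]

Consider a nonempty block of this kind. It has at most $n$ elements and does not contain $k$, so $Z\ge1+Z_B$. Let $I=\{k+1,\ldots,k+n\}$ for the sign $+$ and $I=\{k-n+1,\ldots,k\}$ for the sign $-$, and let $S=\frac14\sum_{j\in I}Y_j^2$. By (\ref{eq.1}), every $z_m$ with $m\in B$ is the common factor ${\rm e}^{\pm S}$ times a function of $(Y_j)_{j\notin I}$. Thus $\log Z_B$ is the sum of $\pm S$ and a variable independent of $S$. By Lemma \ref{lemma.2}, it has a density bounded by $2/\sqrt n$. Therefore
\[
\E\frac{Z_B^{2/3}}{Z}\le\E\frac{Z_B^{2/3}}{1+Z_B}
\le\frac2{\sqrt n}\int_{-\infty}^\infty\frac{{\rm e}^{2x/3}}{1+{\rm e}^x}\,dx
\le\frac2{\sqrt n}\biggl(\frac32+3\biggr)=\frac9{\sqrt n},
\]
where the integrand was bounded by ${\rm e}^{2x/3}$ for $x<0$ and by ${\rm e}^{-x/3}$ for $x\ge0$. By (\ref{eq.3}), the expected contribution of the block is at most $9n^{-1/6}$.

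Summing over both signs and over $n=2^l$, $l\ge2$, we obtain
\[
\E\sum_{m\in\M}\frac{z_m^{2/3}}{Z}\le2+18\,\frac{2^{-1/3}}{1-2^{-1/6}}
<2+18\cdot\frac{0.8}{0.1}=146<{\rm e}^5 .
\]
So the right-hand side of (\ref{eq.2}) is at most $60$, which is the inequality of Theorem \ref{th.4}.

Finally, $\Psi(x)={\rm e}^{15}x$ is bounded on $[0,1]$ and tends to $0$ as $x\to0$. With $\rho=r^{\M}(\mu)/\sigma^2$ we have
\[
4\log\bigl\{\rho\,[1+\Psi(1/\rho)]\bigr\}=4\log(\rho+{\rm e}^{15})\ge60,
\]
and Theorem \ref{th.3} follows. \quad$\blacksquare$

\end{document}
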